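# Exactly Uniform Edges and Cliques in Low-Arboricity Graphs at Optimal Expected Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random edges and random cliques are basic ingredients of sublinear-time graph algorithms. Consider a graph with $n$ vertices, $m$ edges and $n_k$ cliques of size $k$, whose arboricity is at most a known value $\alpha$. Eden, Ron and Rosenbaum [ICALP 2019] sample an edge pointwise $\varepsilon$-close to uniform with $O(\frac{n\alpha}{m}\cdot\frac{\log^3 n}{\varepsilon})$ expected queries, against a lower bound of $\Omega(n\alpha/m)$. Their bound for cliques [ICALP 2022] contains an additional polynomial term, which is $n^{1/4}$ for a planar graph with $\Theta(n)$ triangles.

We determine the expected query complexity of both problems. An exactly uniform edge can be drawn with $O(n\alpha/m)$ expected queries. For every fixed $k$, an exactly uniform $k$-clique can be drawn with $O(\min\{n\alpha,\ n\alpha^{k-1}/n_k\})$ expected queries. Both bounds are optimal up to constant factors.

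## 1 Introduction

A sublinear-time algorithm that enters a graph through its vertices may need many queries to find a random edge, because the edges can be concentrated in a small dense part. The *arboricity*, the least number of forests that cover the edges, limits how dense such a part can be. It is constant for planar graphs and for all minor-free families. We ask exactly how much a bound on the arboricity helps in sampling edges and cliques.

**The problem and the access model.** The algorithm receives an integer $k\ge2$ and an upper bound $\alpha$ on the arboricity. It must return each $k$-clique with probability exactly $1/n_k$. Edges are the case $k=2$. It may query vertices, degrees and neighbors, and for $k\ge3$ it may also ask whether two vertices are adjacent. We measure the expected number of queries.

**Earlier bounds and new bounds.** The known algorithms for this setting are *pointwise approximate*: each clique is returned with probability $(1\pm\varepsilon)/n_k$. For edges, Eden, Ron and Rosenbaum [8] use $O(\frac{n\alpha}{m}\cdot\frac{\log^3n}{\varepsilon})$ expected queries and show that $\Omega(n\alpha/m)$ are needed. For $k$-cliques, the same authors [9] obtain

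$$\max\left\{\Big(\frac{(n\alpha)^{k/2}}{n_k}\Big)^{\frac1{k-1}},\ \min\Big\{n\alpha,\frac{n\alpha^{k-1}}{n_k}\Big\}\right\}\cdot\Big(\frac{\log n}{\varepsilon}\Big)^{O(k)}. \tag{1}$$

We sample exactly, with

$$k^{O(k)}\cdot\min\Big\{n\alpha,\ \frac{n\alpha^{k-1}}{n_k}\Big\}$$

expected queries (Theorem 9). This removes the error $\varepsilon$, all logarithmic factors, and the first term of (1). For fixed $k$ the bound is optimal, even for the task of finding any one clique (Proposition 10). For example, a uniform edge of a tree costs $O(1)$ expected queries, and so does a uniform triangle of a planar graph with $\Theta(n)$ triangles.

**Expected cost and fixed budgets.** For these two examples, [8] and [9] prove lower bounds of $\Omega(\log n/\log\log n)$ and $\Omega(n^{1/4})$. The second gives a separation between sampling and approximate counting, since counting takes only polylogarithmically many queries there [10].

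These lower bounds apply to algorithms with a fixed query budget. They show that a hidden edge or clique is found too rarely within the budget. An algorithm charged by its expectation can instead spend heavily on the rare runs that come close to the hidden object. For instance, $\sqrt n$ further queries are affordable after an event of probability $1/n$. Our results show that both barriers disappear for expected cost. We make no claim about fixed budgets.

**Use as a subroutine.** Any algorithm that relies on independent uniform edges can run on top of our sampler, at an expected cost of $O(n\alpha/m)$ per edge and with no change to its output distribution. The sampler needs no estimate of $m$ or $n_k$. Like those of [8, 9], it does need $\alpha$. Every graph has arboricity $O(\sqrt m)$, so the case $k=2$ includes the $O(n/\sqrt m)$ bound of Eden, Narayanan and Tětek [7] for general graphs.

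### 1.1 Technical overview

We combine the random walks of [8] with the debiasing idea of [7]. The new step is a rule for choosing one state from a walk.

#### 1.1.1 The two starting points

The algorithm of [8] starts at a vertex of low degree and walks through vertices of high degree, for a random number of steps up to $O(\log n)$. Guessing the length loses a logarithmic factor. Keeping the accumulated bias below $\varepsilon$ loses more.

The idea of [7] is that a proposal only needs to be uniform up to a constant factor. Suppose that $x$ is proposed with probability proportional to $w(x)$, where $w(x)$ is unknown but bounded below, and that we can flip a coin of bias $w(x)$. A *Bernoulli factory* turns a constant expected number of these flips into one flip with bias proportional to $1/w(x)$. Accepting on heads cancels the bias exactly. In [7], the proposal takes two steps and $w$ is the fraction of neighbors of low degree.

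#### 1.1.2 Choosing one state of an excursion

Let the walk continue until it returns to a vertex of low degree. By reversibility, this *excursion* visits every edge equally often in expectation. However, we may output only one of its edges. A uniform choice is too biased, because some edges lie only on excursions of length about $\log n$.

We would like to choose the edge that is deepest inside the high-degree part, but depth is not visible locally. We therefore give each position a random *score*: the number of generations for which a slowly branching walk from that position survives. The position with the highest score is proposed.

Branching makes the score of a state competitive with the best score along a whole walk from that state. As a result, every edge wins with probability $w(x)=\Omega(1)$, however long its excursions are. Low arboricity keeps the expected size of the branching walks constant on average. Finally, a coin of bias $w(x)$ is available: grow a fresh excursion in both directions from $x$, and see whether $x$ wins. The factory then makes the output exact.

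#### 1.1.3 From edges to cliques

As in [9], we pass from $(j-1)$-cliques to $j$-cliques by walking between cliques that share all but one vertex. Steps now have very different costs, and branching could amplify the expensive ones. To prevent this, our walk never changes the minimum-degree vertex of the clique. All steps of one walk then obey the same cost bound, and a counting argument in the style of Chiba and Nishizeki [4] bounds the total.

### 1.2 Related work

Pointwise approximate edge sampling in general graphs was introduced by Eden and Rosenbaum [11], improved by Tětek and Thorup [20], and made exact and optimal in [7]. Eden, Mossel and Rubinfeld [6] study the cost of many samples. When uniform edges are supplied for free, Assadi, Kapralov and Khanna [3] count arbitrary subgraphs, and Fichtenberger, Gao and Peng [13] sample them exactly. For $k$-cliques, their dependence on the graph is $m^{k/2}/n_k$.

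Bernoulli factories were developed by Keane and O'Brien [17] and by Nacu and Peres [19]. Cohen and Roghani [5] recently used them in local algorithms for matching.

Representing a stationary distribution by excursions goes back to Kac [16]. Exact samplers based on this representation, some of them using factories, appear in [2, 14, 18]. The samplers of [2, 14] first draw the time elapsed since the start of the excursion, whereas we select a position by its score. Branching to favor long-lived walks is familiar from "go with the winners" algorithms [1]. Here it serves only to rank positions.

## 2 Preliminaries

**Queries.** The graph is simple and has vertex set $[n]$. A *degree query* returns $d(v)$. A *neighbor query* returns the $i$-th neighbor of $v$. A *pair query* reports whether two given vertices are adjacent. Calls to a randomized procedure always use fresh randomness, and $\bot$ denotes failure.

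We use Wald's identity in the following form. Suppose a procedure is called repeatedly, and the decision to call it again depends only on earlier calls and on independent randomness. Then the expected total cost is the expected number of calls times the expected cost of one call.

**Orders and cliques.** Let $\alpha\ge1$ be an integer and put $a=2\alpha$. Every subgraph has a vertex of degree at most $a$. Repeatedly removing such a vertex gives a *degeneracy order*, in which each vertex has at most $a$ later neighbors. This order appears only in the analysis.

The algorithm uses a different order $\prec$, by degree with ties broken by label. For a clique $T$, let $u(T)$ be its $\prec$-smallest vertex, and let $d(T)=d(u(T))$. Let $\mathcal K_j$ be the set of $j$-cliques, and let $n_j=|\mathcal K_j|$.

**Lemma 1** (cf. [4]). *For all $j\ge1$, we have $n_j\le na^{j-1}$ and $\sum_{T\in\mathcal K_j}d(T)\le 2ma^{j-1}\le na^j$.*

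*Proof.* A clique consists of its first vertex in the degeneracy order and $j-1$ later neighbors of that vertex. Hence any $\nu$ vertices span at most $\nu a^{j-1}$ cliques of size $j$. This gives the first bound. Applying it to the vertices of degree at least $i$ gives

$$\sum_{T\in\mathcal K_j}d(T)=\sum_{i\ge1}|\{T:d(T)\ge i\}|\le a^{j-1}\sum_{i\ge1}|\{v:d(v)\ge i\}|=2ma^{j-1}.$$

Finally, $m\le\alpha n$. ∎

## 3 Sampling from a killed walk

This section gives a general method for turning excursions into exact samples. We begin with the factory that it uses.

**Theorem 2** (Huber [15]). *For every $C>1$ and $\eta\in(0,1)$, there is an algorithm that, given independent $\mathrm{Bern}(p)$ trials for an unknown $p\in[0,(1-\eta)/C]$, outputs a $\mathrm{Bern}(Cp)$ trial. It uses at most $9.5\,C/\eta$ input trials in expectation.*

The following standard consequence comes from a geometric series (see [18, 19]).

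**Corollary 3.** *Let $0<\gamma\le1/2$. Given independent $\mathrm{Bern}(p)$ trials for an unknown $p\in[2\gamma,1]$, one can produce a $\mathrm{Bern}(\gamma/p)$ trial from at most $19/\gamma^2$ input trials in expectation.*

*Proof.* Let $p'=(1-p)/(1-\gamma)$. Since $1-2\gamma\le(1-\gamma)^2$, we have $p'\le1-\gamma$. Theorem 2, applied to the complemented trials, gives a $\mathrm{Bern}(p')$ trial at expected cost at most $19/\gamma$.

Draw $J\ge0$ with $\Pr[J=i]=\gamma(1-\gamma)^i$. Output 1 if $J$ independent $\mathrm{Bern}(p')$ trials all equal 1. This happens with probability $\sum_i\gamma(1-p)^i=\gamma/p$, and $\mathbb E J\le1/\gamma$. ∎

**The setting.** Let $\Omega$ be a finite set. Let $P$ be a symmetric nonnegative matrix on $\Omega$ with row sums at most 1, and write $\kappa(x)=1-\sum_yP(x,y)$. We make three assumptions.

- **(A1)** The spectral norm of $P$ is at most $1-1/b$, for a known $b\ge1$.
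- **(A2)** A procedure $\mathrm{Step}(x)$ returns each $y$ with probability $P(x,y)$, and returns $\bot$ otherwise. Its expected cost is at most $c(x)$, where $c(x)=c(y)$ whenever $P(x,y)>0$.
- **(A3)** For some $s>0$, a procedure $\mathrm{Start}$ returns each $x$ with probability $s\,\kappa(x)$, and returns $\bot$ otherwise. Its expected cost is $c_0$.

Set

$$\delta=\frac1{2b},\qquad C=\frac{1+\delta}{\delta}=2b+1,\qquad \gamma=\frac1{16C}.$$

The procedure $\mathrm{Walk}(x)$ applies Step repeatedly, beginning at $x$, until it receives $\bot$. It returns the possibly empty sequence of states visited after $x$. Scores are defined as follows.

> **Algorithm 1: $\mathrm{Score}(x)$**
>
> 1. Call $\mathrm{Step}(x)$ twice with probability $\delta$, and once otherwise.
> 2. For each call that returned a state $y\neq\bot$, compute $\mathrm{Score}(y)$.
> 3. Return 1 plus the largest of these scores, or return 1 if there are none.

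To *score* a sequence means to run Algorithm 1 independently at each position. Repeated states receive independent scores. Let $R(x)$ be the expected cost of running $\mathrm{Walk}(x)$ and scoring both $x$ and the resulting sequence.

**Lemma 4.** *Walk and Score terminate almost surely, and $\sum_xR(x)\le4b^2\sum_xc(x)$.*

*Proof.* During $\mathrm{Score}(x)$, the expected number of calls to $\mathrm{Step}(y)$ is $\sum_{t\ge0}(1+\delta)^{t+1}P^t(x,y)$. By (A1), $(1+\delta)\|P\|\le1-1/(2b)$, so this sum is finite. The corresponding sum for Walk is $\sum_{t\ge0}P^t(x,y)$, which is also finite. This proves termination.

Let $S(x)$ be the expected cost of $\mathrm{Score}(x)$. Coordinatewise,

$$S\le\sum_{t\ge0}(1+\delta)^{t+1}P^tc,\qquad R\le\sum_{t\ge0}P^t(c+S).$$

Restrict these vectors to one connected component of $P$, with $N$ states. Then $\|S\|_2\le3b\|c\|_2$, and hence $\|R\|_2\le b(1+3b)\|c\|_2\le4b^2\|c\|_2$. Since $c$ is constant on the component,

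$$\|R\|_1\le\sqrt N\,\|R\|_2\le4b^2\sqrt N\,\|c\|_2=4b^2\|c\|_1.$$

Summing over the components completes the proof. ∎

Let $\mathrm{Best}(x)$ be the largest score in an independently scored run of $\mathrm{Walk}(x)$, or 0 if that run is empty. The procedure $\mathrm{Test}(x)$ draws $\mathrm{Score}(x)$ and two independent copies of $\mathrm{Best}(x)$. It returns 1 if the score is strictly larger than both copies. Its expected cost is at most $2R(x)$. Write

$$w(x)=\Pr[\mathrm{Test}(x)=1].$$

The next lemma is the main point of the construction. Its bound does not depend on how long the walks from $x$ are.

**Lemma 5.** *For every $x\in\Omega$, we have $w(x)\ge1/(8C)=2\gamma$.*

*Proof.* Let $f_h(x)=\Pr[\mathrm{Score}(x)\ge h]$. We first show that, for all $x$ and all $h\ge1$,

$$\Pr[\mathrm{Best}(x)\ge h]\le C f_{h+1}(x). \tag{2}$$

Fix $h$ and put $g=Pf_h$. Thus $g(x)$ is the probability that one call to $\mathrm{Step}(x)$ returns a state whose score is at least $h$. By Algorithm 1, coordinatewise,

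$$f_{h+1}=(1-\delta)g+\delta(2g-g^2)=g+\delta g(1-g).$$

In particular, $g\le f_{h+1}\le f_h$. It follows that

$$f_h\ \ge\ g+\delta g(1-g)\ \ge\ (1+\delta)\,g\,(1-g)\ \ge\ (1+\delta)\,g\,(1-f_h). \tag{3}$$

Let $M_\ell(x)$ be the probability that one of the first $\ell$ positions of $\mathrm{Walk}(x)$ has score at least $h$. We claim that $M_\ell\le Cg$. This holds for $\ell=0$. Conditioning on the first step, and then using the induction hypothesis and (3), we get

$$\begin{aligned}
M_{\ell+1}(x)&=\sum_yP(x,y)\big[f_h(y)+(1-f_h(y))M_\ell(y)\big]\\
&\le\sum_yP(x,y)\,f_h(y)\Big[1+\frac{C}{1+\delta}\Big]=Cg(x).
\end{aligned}$$

The last equality holds because $1+C/(1+\delta)=1+1/\delta=C$. Letting $\ell\to\infty$ and using $g\le f_{h+1}$ proves (2).

Now fix $x$, and let $h$ be the largest integer with $f_h(x)>1/(2C)$. It exists because $f_1(x)=1$ and scores are almost surely finite. By (2), $\Pr[\mathrm{Best}(x)\ge h]\le1/2$. The test succeeds whenever the score is at least $h$ and both copies of Best are below $h$. By independence, this has probability at least $\frac1{2C}\cdot\frac14$. ∎

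We can now give the sampler. Steps 1–3 make a proposal that is uniform up to a bounded factor, and Step 4 removes the remaining bias.

> **Algorithm 2: one exact trial**
>
> 1. Let $x_1\leftarrow\mathrm{Start}$. If $x_1=\bot$, return $\bot$.
> 2. Let $(x_2,\dots,x_L)\leftarrow\mathrm{Walk}(x_1)$, and score $(x_1,\dots,x_L)$.
> 3. If the largest score occurs at more than one position, return $\bot$. Otherwise let $x$ be the state at the position with the largest score.
> 4. Apply Corollary 3 to independent runs of $\mathrm{Test}(x)$, obtaining a $\mathrm{Bern}(\gamma/w(x))$ trial. Return $x$ if it equals 1, and $\bot$ otherwise.

**Theorem 6.** *Under (A1)–(A3), Algorithm 2 returns each $x\in\Omega$ with probability exactly $\gamma s$. Its expected cost is at most $c_0+O\big(b^4s\sum_xc(x)\big)$.*

*Proof.* Steps 1 and 2 generate a given sequence $(x_1,\dots,x_L)$ with probability

$$s\,\kappa(x_1)P(x_1,x_2)\cdots P(x_{L-1},x_L)\,\kappa(x_L).$$

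Suppose that $x_i=x$. Since $P$ is symmetric, this probability equals

$$s\cdot\Pr[\mathrm{Walk}(x)=(x_{i-1},\dots,x_1)]\cdot\Pr[\mathrm{Walk}(x)=(x_{i+1},\dots,x_L)].$$

Sequences with a marked occurrence of $x$ correspond bijectively to ordered pairs of walks from $x$. The marked position wins in Step 3 exactly when its score exceeds all scores on both walks. At most one position of a sequence can win. Summing over the marked sequences therefore shows that Step 3 selects $x$ with probability $s\,w(x)$.

By Lemma 5, Corollary 3 applies in Step 4. Hence $x$ is returned with probability

$$s\,w(x)\cdot\frac{\gamma}{w(x)}=\gamma s.$$

It remains to bound the cost. Step 1 costs $c_0$, and Step 2 costs $s\sum_x\kappa(x)R(x)$. By Wald's identity, Step 4 costs at most $s\sum_xw(x)\cdot(19/\gamma^2)\cdot2R(x)$. We have $\kappa,w\le1$ and $1/\gamma=O(b)$, so Lemma 4 gives the claim. ∎

## 4 Sampling edges and cliques

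Fix $k\ge2$, and put $\theta=24k\alpha$ and $b=4k$. For $j=1,\dots,k$, we construct a procedure $\mathrm{Trial}_j$ that returns every $j$-clique with the same probability $p_j$, and otherwise returns $\bot$. The procedure $\mathrm{Trial}_1$ returns a uniform vertex, so $p_1=1/n$. For $j\ge2$ we apply Theorem 6 with $\Omega=\mathcal K_j$.

**Facets.** Each $T\in\mathcal K_j$ has $r$ *facets*, which are $(j-1)$-cliques.

- If $j=2$, the facets are the two endpoints of the edge, and $r=2$.
- If $j\ge3$, the facets are the sets $T\setminus\{z\}$ with $z\in T$ and $z\ne u(T)$, and $r=j-1$.

In both cases $2\le r\le k$. For $Q\in\mathcal K_{j-1}$, let $X(Q)$ be the set of $j$-cliques that have $Q$ as a facet, and let $t(Q)=|X(Q)|$. If $j\ge3$, then $X(Q)$ consists of the cliques $Q\cup\{z\}$ with $z\notin Q$ and $z\succ u(Q)$.

**Thinning.** The procedure $\mathrm{Thin}(Q)$ marks each member of $X(Q)$ independently with probability $1/\theta$. It reports the number of marked members and, if there are any, a uniformly random one of them.

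For $j=2$, this takes one degree query and at most one neighbor query, because we can mark indices in the adjacency list without reading them. For $j\ge3$, find $u(Q)$ by degree queries, and mark each index of its adjacency list with probability $1/\theta$. For every marked index, read the neighbor $z$ and check whether $Q\cup\{z\}\in X(Q)$, using one degree query and at most $j-2$ pair queries. In both cases the expected cost is $O(k(1+d(Q)/\theta))$.

> **Algorithm 3: $\mathrm{Trial}_j$, for $j\ge2$**
>
> Run Algorithm 2 with $b=4k$ and the following procedures.
>
> - $\mathrm{Step}(T)$: Choose a uniform facet $Q$ of $T$ and run $\mathrm{Thin}(Q)$. Return the reported clique, or $\bot$ if nothing was marked.
> - $\mathrm{Start}$: Run $\mathrm{Trial}_{j-1}$. If it returns $Q$, and $\mathrm{Thin}(Q)$ marks exactly one clique, return that clique. Otherwise return $\bot$.

**Lemma 7.** *Suppose that $\mathrm{Trial}_{j-1}$ returns each $(j-1)$-clique with probability $p_{j-1}$. Then the procedures in Algorithm 3 satisfy (A1)–(A3), with*

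$$s=s_j:=\frac{r\,p_{j-1}}{\theta-1}\qquad\text{and}\qquad c(T)\le O\big(k(1+d(T)/\theta)\big).$$

*Proof.* Put $\rho=1-1/\theta$. For $t(Q)\ge1$, let $\varphi(Q)=(1-\rho^{t(Q)})/t(Q)$. This is the probability that $\mathrm{Thin}(Q)$ reports a given member of $X(Q)$, and $\varphi(Q)\le\min\{1/t(Q),1/\theta\}$. The transition matrix and the killing probabilities are

$$P=\frac1r\sum_{Q:\,t(Q)\ge1}\varphi(Q)\,\mathbf 1_{X(Q)}\mathbf 1_{X(Q)}^{\top},\qquad \kappa(T)=\frac1r\sum_{Q\text{ a facet of }T}\rho^{t(Q)}.$$

In particular, $P$ is symmetric and positive semidefinite.

*(A3).* Start returns $T$ with probability

$$\sum_{Q\text{ a facet of }T}p_{j-1}\cdot\frac1\theta\,\rho^{t(Q)-1}=\frac{r\,p_{j-1}}{\theta-1}\,\kappa(T).$$

*(A2).* For $j=2$, take $c$ to be a constant. For $j\ge3$, every facet $Q$ of $T$ has $u(Q)=u(T)$, and so does every member of $X(Q)$. Hence $d(T)$ does not change along the walk, and we may take $c(T)$ to be a fixed multiple of $k(1+d(T)/\theta)$.

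*(A1).* We assign each $j$-clique to one of its facets, so that no facet receives more than $a$ cliques. If $j=2$, assign each edge to its earlier endpoint in the degeneracy order. If $j\ge3$, assign $T$ to $T\setminus\{z\}$, where $z$ is the last vertex of $T\setminus\{u(T)\}$ in the degeneracy order. For a given facet $Q$, such a vertex $z$ is a later neighbor of every vertex in the nonempty set $Q\setminus\{u(Q)\}$. So there are at most $a$ choices for $z$.

Let $X_1(Q)$ be the set of cliques assigned to $Q$, and let $X_0(Q)=X(Q)\setminus X_1(Q)$. Take any $y\in\mathbb R^\Omega$. We use the inequality $(A+B)^2\le(1+\frac1{2r})A^2+(1+2r)B^2$, followed by Cauchy–Schwarz on $X_0(Q)$ and on $X_1(Q)$:

$$\varphi(Q)\Big(\sum_{T\in X(Q)}y_T\Big)^2\le\Big(1+\frac1{2r}\Big)\sum_{T\in X_0(Q)}y_T^2+(1+2r)\frac a\theta\sum_{T\in X_1(Q)}y_T^2.$$

Each clique belongs to $r-1$ of the sets $X_0(Q)$ and to one of the sets $X_1(Q)$. Also, $(1+2r)a/\theta\le3k\cdot2\alpha/(24k\alpha)=1/4$. Summing over $Q$ gives

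$$y^\top Py\le\frac1r\Big[\Big(1+\frac1{2r}\Big)(r-1)+\frac14\Big]\|y\|_2^2\le\Big(1-\frac1{4r}\Big)\|y\|_2^2.$$

Since $P$ is positive semidefinite and $r\le k$, we conclude that $\|P\|\le1-1/b$. ∎

**Lemma 8.** *$\mathrm{Trial}_k$ makes $O(k^5)$ expected queries. It returns each $k$-clique with the same probability $p_k$, and $1/p_k\le k^{O(k)}\,n\alpha^{k-1}$.*

*Proof.* By induction on $j$, Lemma 7 and Theorem 6 show that $\mathrm{Trial}_j$ returns each $j$-clique with probability $p_j=\gamma s_j$, where $\gamma=1/(16(8k+1))$. Thus $p_{j-1}/p_j=O(k^2\alpha)$, which gives the bound on $1/p_k$.

In the other direction, $s_j\le kp_{j-1}/(\theta-1)\le p_{j-1}/(2a)$. Therefore

$$p_j\le s_j\le\frac1{n(2a)^{j-1}}. \tag{4}$$

By Lemma 1 and $a\le\theta$, for every $j\ge1$,

$$\sum_{T\in\mathcal K_j}\Big(1+\frac{d(T)}\theta\Big)\le2na^{j-1}. \tag{5}$$

The procedure $\mathrm{Trial}_j$ calls $\mathrm{Trial}_{j-1}$ exactly once, and it has two further costs. The call to Thin inside Start costs $O(k)\cdot p_{j-1}\cdot2na^{j-2}=O(k2^{-j})$ in expectation. By Theorem 6, the rest of Algorithm 2 costs $O(k^4)\cdot s_j\cdot O(k)\cdot2na^{j-1}=O(k^52^{-j})$. Both estimates use (4) and (5). Summing over $j$ gives $O(k^5)$. ∎

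The final algorithm runs $\mathrm{Trial}_k$ up to $N=n\alpha$ times, each time to completion, and returns the first clique that it obtains. If every trial fails, it reads the whole graph. It then returns a uniform $k$-clique or reports that there is none.

**Theorem 9.** *Given $k\ge2$ and an upper bound $\alpha$ on the arboricity, this algorithm returns an exactly uniform $k$-clique whenever one exists. Its expected number of queries is*

$$k^{O(k)}\cdot\min\Big\{n\alpha,\ \frac{n\alpha^{k-1}}{n_k}\Big\}.$$

*For $k=2$, it returns an exactly uniform edge with $O(n\alpha/m)$ expected degree and neighbor queries.*

*Proof.* By Lemma 8, the output is uniform conditioned on any particular trial being the first to succeed. It is also uniform conditioned on all trials failing. Hence it is uniform.

Each trial succeeds with probability $q=p_kn_k$. The expected number of trials is $\sum_{i<N}(1-q)^i\le\min\{N,1/q\}$. By Wald's identity, they cost $O(k^5)\min\{N,1/q\}$ in total. Reading the graph takes $n+2m\le3N$ queries and happens with probability $(1-q)^N$. It contributes at most $3N(1-q)^N\le3\sum_{i<N}(1-q)^i$. The bound on $1/p_k$ in Lemma 8 finishes the proof. ∎

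## 5 A matching lower bound

For completeness, we check that the bound is optimal for expected cost. The constructions are standard. The one for $k\ge3$ follows the edge-switching method of Eden and Rosenbaum [12].

**Proposition 10.** *For each fixed $k\ge2$ there is a constant $\eta>0$ with the following property. Let $k+2\le\alpha\le\eta n$ and $1\le\tau\le\eta n\alpha^{k-1}$, and assume $\tau\ge\alpha^2$ if $k=2$. Any algorithm that always finds a $k$-clique, in $n$-vertex graphs with arboricity at most $\alpha$ and $\Theta(\tau)$ cliques of size $k$, needs $\Omega(\min\{n\alpha,\ n\alpha^{k-1}/\tau\})$ expected queries.*

*Proof.* Suppose that $\sigma$ out of $N$ positions are special, chosen uniformly at random. An algorithm that inspects at most $N/(2\sigma)$ positions meets a special one with probability at most $1/2$. In both constructions below, a query inspects at most two positions, and the output identifies a special position. So the expected number of queries is $\Omega(N/\sigma)$, once $\eta$ is small enough that $N/\sigma$ exceeds a suitable constant. In both constructions every component has at most $\alpha$ vertices, so the arboricity is at most $\alpha$.

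For $k=2$, place $\lceil\tau/\alpha^2\rceil$ disjoint copies of $K_\alpha$ on random vertices, and leave all other vertices isolated. The graph has $\Theta(\tau)$ edges. The positions are the $n$ vertices, and the at most $2\tau/\alpha$ non-isolated ones are special.

For $k\ge3$, let $g=\lfloor\alpha/(k+2)\rfloor$ and $h=\min\{g,\lfloor\tau^{1/(k-2)}\rfloor\}$. Form $\lfloor n/\alpha\rfloor$ disjoint blocks, and leave the remaining vertices isolated. Each block has four sets $A,B,A',B'$ of size $g$, together with a complete $(k-2)$-partite graph whose parts have size $h$. Join this complete multipartite graph to all of $A\cup B'$.

Each block also has one bit for every pair $(i,l)\in[g]^2$. If the bit is 0, add the edges $A_iA'_l$ and $B_iB'_l$. If it is 1, add $A_iB'_l$ and $B_iA'_l$. These edges occupy fixed places in the adjacency lists, so each query depends on at most one bit.

The graph on $A\cup B\cup A'\cup B'$ is bipartite. A $k$-clique therefore consists of an edge $A_iB'_l$ and one vertex from each of the $k-2$ parts. Set $\sigma=\lceil\tau/h^{k-2}\rceil$ random bits to 1, and call them special. The graph then has between $\tau$ and $2\tau$ cliques of size $k$. There are $N=\Theta(n\alpha)$ bits, and $\sigma=O(1+\tau/\alpha^{k-2})$. This gives the claimed bound. ∎

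## References

[1] D. Aldous and U. Vazirani. "Go with the winners" algorithms. FOCS 1994.

[2] S. Asmussen, P. W. Glynn and H. Thorisson. Stationarity detection in the initial transient problem. *ACM Transactions on Modeling and Computer Simulation* 2(2), 1992.

[3] S. Assadi, M. Kapralov and S. Khanna. A simple sublinear-time algorithm for counting arbitrary subgraphs via edge sampling. ITCS 2019.

[4] N. Chiba and T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM Journal on Computing* 14(1), 1985.

[5] E. Cohen and M. Roghani. Optimal LCA and sublinear estimation for bipartite matching in $\Delta^{O(1/\varepsilon)}$ queries. arXiv:2611.06024, 2026.

[6] T. Eden, S. Mossel and R. Rubinfeld. Sampling multiple edges efficiently. APPROX/RANDOM 2021.

[7] T. Eden, S. Narayanan and J. Tětek. Sampling an edge in sublinear time exactly and optimally. SOSA 2023. arXiv:2211.04981.

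[8] T. Eden, D. Ron and W. Rosenbaum. The arboricity captures the complexity of sampling edges. ICALP 2019. arXiv:1902.08086.

[9] T. Eden, D. Ron and W. Rosenbaum. Almost optimal bounds for sublinear-time sampling of $k$-cliques in bounded arboricity graphs. ICALP 2022.

[10] T. Eden, D. Ron and C. Seshadhri. Faster sublinear approximation of the number of $k$-cliques in low-arboricity graphs. SODA 2020.

[11] T. Eden and W. Rosenbaum. On sampling edges almost uniformly. SOSA 2018.

[12] T. Eden and W. Rosenbaum. Lower bounds for approximating graph parameters via communication complexity. APPROX/RANDOM 2018.

[13] H. Fichtenberger, M. Gao and P. Peng. Sampling arbitrary subgraphs exactly uniformly in sublinear time. ICALP 2020.

[14] J. M. Flegal and R. Herbei. Exact sampling for intractable probability distributions via a Bernoulli factory. *Electronic Journal of Statistics* 6, 2012.

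[15] M. Huber. Nearly optimal Bernoulli factories for linear functions. *Combinatorics, Probability and Computing* 25(4), 2016.

[16] M. Kac. On the notion of recurrence in discrete stochastic processes. *Bulletin of the American Mathematical Society* 53, 1947.

[17] M. S. Keane and G. L. O'Brien. A Bernoulli factory. *ACM Transactions on Modeling and Computer Simulation* 4(2), 1994.

[18] A. Lee, A. Doucet and K. Łatuszyński. Perfect simulation using atomic regeneration with application to sequential Monte Carlo. arXiv:1407.5770, 2014.

[19] Ş. Nacu and Y. Peres. Fast simulation of new coins from old. *Annals of Applied Probability* 15(1A), 2005.

[20] J. Tětek and M. Thorup. Edge sampling and graph parameter estimation via vertex neighborhood accesses. STOC 2022.
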